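\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Smooth versus admissible extensions in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
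\maketitle

\begin{abstract}
Let $F\neq\Qp$ be a finite extension of $\Qp$ and let $\mathcal G$ be $\SL_2(F)\times\SL_2(F)$ or $\GL_2(F)\times\GL_2(F)$. We show that the $\Ext$-groups between admissible $\Fpbar$-representations of $\mathcal G$ depend on whether they are computed among smooth or among locally admissible representations: in degree $2$ the comparison map can have a cokernel of uncountable dimension. Consequently there is a two-term complex of smooth representations with admissible cohomology which is not quasi-isomorphic to any complex of locally admissible representations. Over the field $\Fpbar(t_1,t_2,\dots)$ the comparison already fails for the self-extensions of an irreducible admissible representation of $\SL_2(F)\times\SL_2(F)$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Notations}

Let $F/\Qp$ be an extension of finite degree $d\geq 2$, with ring of integers $o$, uniformizer $\varpi$ and residue field $\mathbb F_q$. Put $G:=\SL_2(F)$, $K_0:=\SL_2(o)$ and $K_1:=\Pi K_0\Pi^{-1}$, where $\Pi=\smat01\varpi0$. Then $I:=K_0\cap K_1$ is an Iwahori subgroup and $G=K_0*_IK_1$. We fix a basis $I(1)\supset I(2)\supset\cdots$ of neighbourhoods of $1$ consisting of open normal subgroups of $I$, with $I(1)$ the pro-$p$ Sylow subgroup. Further, we put
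\[
s:=\smat{\varpi}00{\varpi^{-1}},\qquad N_0:=\smat1o01,\qquad N_n:=s^nN_0s^{-n}.
\]
For a smooth representation $\pi$ of $G$ we have the Hecke operator $U:=\sum_{u\in N_0/N_1}us$ on $\pi^{N_0}$.

We write $k:=\Fpbar$. All representations are smooth and have coefficients in a field $L\supseteq k$. A representation of a $p$-adic Lie group $\mathcal G$ is \emph{admissible} if its invariants under every open subgroup are finite dimensional, and \emph{locally admissible} if every vector generates an admissible subrepresentation. We write $\Ext^n_{\mathcal G}$, $\Ext^n_{\mathcal G,\mathrm{ladm}}$ and $\Ext^n_{\mathcal G,\mathrm{adm}}$ for the Yoneda groups in the smooth, the locally admissible and the admissible category. Compact induction is denoted by $\ind$ and the external tensor product by $\boxtimes$.

The following standard facts come from linear duality and the noetherianity of the Iwasawa algebra $L[[K]]$ of a compact open subgroup $K$.
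\begin{itemize}
\item[(A1)] Admissible representations are stable under subquotients and extensions. They satisfy the descending chain condition on subrepresentations.
\item[(A2)] An admissible representation of $K$ embeds in $C^\infty(K,L)^n$ for some $n$. The injective admissible representations are the direct summands of these. They are determined by their socles and remain injective on open subgroups.
\item[(A3)] Let $\pi'$ be admissible. Then $\Hom_{\mathcal G}(\pi,\pi')$ is finite dimensional if $\pi$ is finitely generated. It is also finite dimensional if $\pi$ is admissible and $\pi'$ is irreducible.
\end{itemize}
For the last assertion, note that by (A1) all maps $\pi\to\pi'$ factor through a single quotient of $\pi$ that embeds in a finite power of $\pi'$.

\subsection{General overview}

The mod $p$ representations of a $p$-adic reductive group $\mathcal G$ that occur in arithmetic are admissible, but homological algebra needs a larger category. Two such categories are in use. Emerton's theory of higher ordinary parts \cite{E} is set in the category of locally admissible representations. The derived duality of Schneider and Sorensen \cite{SS} and the left adjoint of derived parabolic induction of Heyer \cite{He} are set in the derived category of all smooth representations. There admissibility is a condition on the cohomology of a complex (see also \cite{Bh}).

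To pass from one setting to the other, one needs to know whether
\begin{equation}\label{comp}
\Ext^n_{\mathcal G,\mathrm{ladm}}(\pi,\pi')\longrightarrow\Ext^n_{\mathcal G}(\pi,\pi')
\end{equation}
is bijective for admissible $\pi$ and $\pi'$. This question goes back to \cite{E}. By (A1) the answer is yes for $n\leq1$. Pa\v{s}k\=unas \cite[\S5]{P2} proved the comparison in all degrees for $\GL_2(\Qp)$, with a fixed central character. A closely related question is whether a bounded complex with admissible cohomology can always be replaced by a complex of admissible representations.

For groups of rank one, admissible representations are constructed by gluing injective representations of vertex stabilizers along an edge of the tree. This method is due to Pa\v{s}k\=unas \cite{P1} and was developed in \cite{BP} and \cite{HKV}. Emerton and Pa\v{s}k\=unas \cite{EP} used it to efface cohomology classes. We rely on it throughout.

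The case $F\neq\Qp$ differs from that of $\Qp$ in that supersingular representations of $\GL_2(F)$ are not finitely presented. Building on Hu's work \cite{Hu}, Schraen \cite{Sch} proved this for $d=2$, and Wu \cite{W} proved it in general.

\subsection{Summary of the results}

We answer both questions in the negative. Theorem \ref{main} gives an admissible $k$-representation $\tau$ of $G$ and an irreducible subrepresentation $\pi\subseteq\tau$ for which the cokernel of
\[
\Ext^2_{G\times G,\mathrm{ladm}}(\pi\boxtimes\pi,\tau\boxtimes\tau)\longrightarrow\Ext^2_{G\times G}(\pi\boxtimes\pi,\tau\boxtimes\tau)
\]
has uncountable dimension. Over $k(t_1,t_2,\dots)$ one can even take $\tau=\pi$. The statements on $\GL_2(F)\times\GL_2(F)$ and on complexes are Corollaries \ref{gl2} and \ref{derived}. In contrast, for the single group $G$ the admissible and the smooth $\Ext$-groups agree in all degrees (Cor.\ \ref{rankone}).

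The offending classes are infinite sums of external products of classes of degree one. Suppose that a class of degree two has a representative with locally admissible terms. We show in section \ref{product} that it then vanishes on $E\boxtimes E$ for some admissible $E$ mapping onto $\pi$. This forces a certain bilinear form to have finite rank. So we need a supply of classes in $\Ext^1_G(\pi,\tau)$ that no single admissible cover of $\pi$ can kill.

Section \ref{diagrams} contains the two tools used to produce them. The first (Prop.\ \ref{hartogs}) is a version of the theorem of Schraen and Wu over any coefficient field. To prove it we map the $\psi$-module of a half-tree to an \'etale module over $L[[N_0]]$. The second (Prop.\ \ref{euler}) is an Euler characteristic argument which turns the failure of finite presentation into an infinite dimensional $\Ext^1$.

In section \ref{generic} we let the gluing datum depend on infinitely many variables. Differentiating with respect to these variables shows that, at the generic point, almost all of the classes just found are self-extensions of an irreducible representation. A Baire category argument then takes us back to $k$.

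The examples are for products of two groups of rank one, and the specialization step needs an infinite coefficient field. We do not decide the question over finite fields, nor for almost simple groups of higher rank.

\section{Diagrams and finite presentation}\label{diagrams}

\subsection{Diagrams and $K$-injective representations}

A \emph{diagram} $D$ consists of representations $D_0$, $D_1$, $D_e$ of $K_0$, $K_1$, $I$, respectively, and $I$-equivariant maps $D_e\to D_0$ and $D_e\to D_1$. It is \emph{finite} if the three spaces are finite dimensional, and \emph{strict} if the two maps are injective. A diagram is the same as an equivariant coefficient system on the tree $\mathcal T$ of $G$. Its homology groups $H_1(D)$ and $H_0(D)$ are the kernel and the cokernel of the boundary map
\[
\ind_I^GD_e\longrightarrow\ind_{K_0}^GD_0\oplus\ind_{K_1}^GD_1 .
\]
We regard a representation $\pi$ of $G$ as the constant diagram $(\pi,\pi,\pi)$. Its $H_0$ is $\pi$.

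Let $D$ be strict and let $\mathcal S\subseteq\mathcal T$ be a nonempty subtree. A $1$-chain whose boundary is supported on $\mathcal S$ is itself supported on $\mathcal S$, as one sees at an edge of its support farthest from $\mathcal S$. Hence $H_1(D)=0$, and $H_0(\mathcal S,D)\to H_0(D)$ is injective. In particular $D$ is a subdiagram of $H_0(D)$.

Call a representation $\Omega$ of $G$ \emph{$K$-injective} if it is admissible and its restrictions to $K_0$ and $K_1$ are injective. For such an $\Omega$ and a strict $D$, Frobenius reciprocity gives $\Ext^n_G(H_0(D),\Omega)=0$ for $n\geq2$, and an exact sequence
\begin{multline}\label{MV}
0\to\Hom_G(H_0(D),\Omega)\to\bigoplus_{i=0,1}\Hom_{K_i}(D_i,\Omega)\\
\to\Hom_I(D_e,\Omega)\to\Ext^1_G(H_0(D),\Omega)\to0 .
\end{multline}
The next lemma is the gluing construction of \cite{P1,BP}.

\begin{lem}\label{embed}
A strict diagram $D$ with $D_0$ and $D_1$ admissible embeds in a representation $\Omega$ of $G$ such that $\Omega|_{K_i}\cong C^\infty(K_i,L)^n$ for $i=0,1$ and some $n$.
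\end{lem}
\begin{proof}
Embed $D_i$ in $J_i:=C^\infty(K_i,L)^n$, with the same $n$ for both $i$. Both $J_0|_I$ and $J_1|_I$ are isomorphic to $C^\infty(I,L)^{n(q+1)}$. Each of them is the direct sum of an injective envelope of $D_e$ and a complement. The two complements have isomorphic socles, so they are isomorphic by (A2). Hence there is an $I$-isomorphism $J_0\cong J_1$ which is the identity on $D_e$. It defines the required action of $K_0*_IK_1$.
\end{proof}

\begin{cor}\label{rankone}
For admissible representations $\pi,\pi'$ of $G$, the map $\Ext^n_{G,\mathrm{adm}}(\pi,\pi')\to\Ext^n_G(\pi,\pi')$ is bijective for all $n$.
\end{cor}
\begin{proof}
By dimension shifting it suffices to kill each class in $\Ext_G^n(\pi,\pi')$, $n\geq1$, by embedding $\pi'$ in an admissible representation. For $n=1$ use the extension itself. For $n\geq2$ use Lemma \ref{embed}.
\end{proof}

Let $\pi$ be a representation of $G$, and let $D^0\subseteq\pi$ be a finite subdiagram such that $D^0_0+D^0_1$ generates $\pi$. We define finite subdiagrams $D^0\subseteq D^1\subseteq\cdots$ of $\pi$ by
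\begin{equation}\label{exhaust}
D^{j+1}_e:=D^j_0+D^j_1,\qquad D^{j+1}_i:=L[K_i]\,D_e^{j+1}.
\end{equation}
Their union is $\pi$, since $K_0$ and $K_1$ generate $G$. Therefore $\varinjlim_jH_0(D^j)=\pi$. In $H_0(D^{j+1})$ the copies of $D^j_0+D^j_1$ at the two vertices are identified, so each map $H_0(D^j)\to H_0(D^{j+1})$ is surjective.

\begin{lem}\label{residual}
Let $D$ be a finite strict diagram and $0\neq r\in H_0(D)$. Then there is a map $H_0(D)\to\Omega$ which does not kill $r$, with $\Omega$ as in Lemma \ref{embed}.
\end{lem}
\begin{proof}
Apply \eqref{exhaust} to $\pi=H_0(D)$ and $D^0=D$. The composite $H_0(D)\twoheadrightarrow H_0(D^j)\to\pi$ is the identity, so both maps are bijective. Choose $j$ with $r\in D^j_0$ and apply Lemma \ref{embed} to $D^j$.
\end{proof}

\subsection{The \'etale module attached to a half-tree}

The following proposition is the only place where we use $d\geq2$. It plays the role of the results of \cite{Sch,W}, which we need over transcendental extensions of $k$.

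The module $W$ in the proof is the one studied in \cite{C,Hu,Sch}. We pass from $W$ to its dual $M$, equipped with a map $M\to\varphi^*M$, and then map $M$ to an \'etale module, that is, one for which this map is bijective. This formalism is taken from \cite[\S2.3]{EZ}. Here the \'etale module will be the reflexive hull of $M$.

\begin{pro}\label{hartogs}
Let $D$ be a finite strict diagram with $D_0\neq0$, and put $\pi:=H_0(D)$. If $U$ is locally nilpotent on $\pi^{N_0}$, then $\pi^G\neq0$.
\end{pro}
\begin{proof}
Let $x_i$ be the vertex fixed by $K_i$. Let $\mathcal T^+$ be the half-tree containing $x_0$ that remains when the edge $x_0x_1$ is removed. Its vertices at distance $2n$ from $x_0$ are the $us^nx_0$ with $u\in N_0/N_n$. Put $W:=H_0(\mathcal T^+,D)\subseteq\pi$. This subspace is stable under $N_0$ and $s$. Let $W_n\subseteq W$ be the $H_0$ of the ball of radius $2n$ around $x_0$ in $\mathcal T^+$. Then $W_0=D_0$, and the decomposition of the relative chains gives
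\begin{equation}\label{graded}
W_{n+1}/W_n=\bigoplus_{u\in N_0/N_n}us^n(W_1/W_0)\qquad(n\geq0).
\end{equation}
If $W_1=W_0$, then $W=D_0$ is finite dimensional and stable under $K_0$ and $s$, hence under $G$. The group $G$ acts trivially on any finite dimensional smooth representation, so we are done in this case. We assume $W_1\neq W_0$ and derive a contradiction in three steps.

\emph{Step 1.} By \eqref{graded}, $U$ maps $(W_{n+1}/W_n)^{N_0}$ injectively to $(W_{n+2}/W_{n+1})^{N_0}$. As $U$ is locally nilpotent, this forces $W^{N_0}\subseteq W_0$. By Nakayama's lemma the linear dual $M$ of $W$ is finitely generated over $\Lambda:=L[[N_0]]\cong L[[X_1,\dots,X_d]]$.

Choose $c$ such that $N_c$ fixes $W_1$. Then $N_{n+c}$ fixes $W_{n+1}$, so
\[
\dim W^{N_{n+c}}\geq q^{2n}=q^{-2c}\,[N_0:N_{n+c}].
\]
If $M$ were torsion, we would have
\[
\dim W^{p^mN_0}=\dim M/(X_1^{p^m},\dots,X_d^{p^m})M=O(p^{m(d-1)}),
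\]
whereas $[N_0:p^mN_0]=p^{md}$. Infinitely many of the groups $N_{n+c}$ are of the form $p^mN_0$. So $M$ has positive rank.

\emph{Step 2.} Conjugation by $s$ induces a finite free endomorphism $\varphi$ of $\Lambda$. Write $\varphi^*:=\Lambda\otimes_{\varphi,\Lambda}-$, and consider
\[
\mu\colon\varphi^*W=\bigoplus_{u\in N_0/N_1}u\otimes W\longrightarrow W,\qquad u\otimes w\longmapsto usw .
\]
By \eqref{graded} it induces a bijection $\varphi^*(W/W_0)\to W/W_1$. Hence the dual map $\iota\colon M\to\varphi^*M$ has kernel and cokernel of finite length.

Since $d\geq2$, we have $\Hom_\Lambda(C,\Lambda)=\Ext^1_\Lambda(C,\Lambda)=0$ for every module $C$ of finite length. So $\Hom_\Lambda(\iota,\Lambda)$ is bijective. Put $M':=\Hom_\Lambda(\Hom_\Lambda(M,\Lambda),\Lambda)$. As $\varphi$ is flat, $\iota$ induces an isomorphism $M'\to\varphi^*M'$. By Step 1 the natural map $M\to M'$ is nonzero.

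\emph{Step 3.} Taking continuous duals, we get an admissible representation $W'$ of $N_0$, an isomorphism $\mu'\colon\varphi^*W'\to W'$, and a nonzero $N_0$-map $h\colon W'\to W$ compatible with $\mu'$ and $\mu$. Define $s$ on $W'$ by $sw:=\mu'(1\otimes w)$. Then $h$ commutes with $s$, and $W'=\bigoplus_{u\in N_0/N_n}us^nW'$ for all $n$.

It follows that $U$ is bijective on $W'^{N_0}$. It is nilpotent on the finite dimensional space $W^{N_0}$, so $h$ kills $W'^{N_0}$. Since $N_0$ is abelian, we also have
\[
W'^{N_n}=\bigoplus_{u\in N_0/N_n}us^n\bigl(W'^{N_0}\bigr).
\]
So $h$ kills $W'^{N_n}$ for all $n$. Thus $h=0$, a contradiction.
\end{proof}

\subsection{An Euler characteristic}

We call a $K$-injective representation $\Omega$ \emph{full} if, for $i=0,1$, the representation $C^\infty(K_i,L)$ is a direct summand of a finite power of $\Omega|_{K_i}$.

\begin{pro}\label{euler}
Let $\pi\neq0$ be a finitely generated representation of $G$. Assume that $\pi^G=0$ and that $U$ is locally nilpotent on $\pi^{N_0}$. Then $\Ext^1_G(\pi,\Omega)$ is infinite dimensional for every full $K$-injective $\Omega$.
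\end{pro}
\begin{proof}
For a finite diagram $D$ and any $K$-injective $\Omega'$ put
\[
\delta(D,\Omega'):=\dim\Hom_I(D_e,\Omega')-\sum_{i=0,1}\dim\Hom_{K_i}(D_i,\Omega').
\]
This is additive in short exact sequences of diagrams and in direct sums of the $\Omega'$. It depends on $\Omega'$ only through the isomorphism classes of $\Omega'|_{K_0}$ and $\Omega'|_{K_1}$.

Choose $D^j\subseteq\pi$ as in \eqref{exhaust}, with $D^0_0\neq0$. Put $Q^j:=D^{j+1}/D^j$, and let $R^j$ be the kernel of $H_0(D^j)\twoheadrightarrow H_0(D^{j+1})$. By Proposition \ref{hartogs}, no $H_0(D^j)$ is isomorphic to $\pi$. So $R^j\neq0$ for infinitely many $j$. The long exact homology sequence gives $H_0(Q^j)=0$ and $H_1(Q^j)=R^j$, that is, an exact sequence
\[
0\to R^j\to\ind_I^GQ^j_e\to\ind_{K_0}^GQ^j_0\oplus\ind_{K_1}^GQ^j_1\to0 .
\]
The last term has no $\Ext^1$ with a $K$-injective representation. Therefore
\begin{equation}\label{positive}
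\delta(Q^j,\Omega')=\dim\Hom_G(R^j,\Omega')\geq0
\end{equation}
for every $K$-injective $\Omega'$.

We claim that $\delta(Q^j,\Omega)>0$ whenever $R^j\neq0$. By Lemma \ref{residual} and \eqref{positive}, there is an $\Omega'$ as in Lemma \ref{embed} with $\delta(Q^j,\Omega')>0$. Since $\Omega$ is full, for large $n$ we can write $\Omega^n|_{K_i}\cong\Omega'|_{K_i}\oplus J_i$ for $i=0,1$. Comparing socles gives $J_0|_I\cong J_1|_I$, so $J_0$ and $J_1$ glue to a $K$-injective representation $\Omega''$. Now
\[
n\,\delta(Q^j,\Omega)=\delta(Q^j,\Omega')+\delta(Q^j,\Omega'')>0,
\]
which proves the claim.

Hence $\delta(D^j,\Omega)\to\infty$. As $\Omega|_I$ is injective, \eqref{MV} shows that $\Ext^1_G(\pi,\Omega)$ maps onto $\Ext^1_G(H_0(D^j),\Omega)$. By \eqref{MV} again, the latter space has dimension at least $\delta(D^j,\Omega)$.
\end{proof}

\section{Generic gluing}\label{generic}

\subsection{A family of $K$-injective representations}

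The construction of the base point of the family follows \cite{P1,HKV}.

\begin{lem}\label{base}
There is a full $K$-injective representation $\Omega$ over $k$ with $\Omega^G=0$ and $U=0$ on $\Omega^{I(1)}$.
\end{lem}
\begin{proof}
Put $n_0:=\smat01{-1}0\in K_0$ and $n_1:=n_0^{-1}s\in K_1$. On the $I(1)$-invariants of any representation of $K_i$ we have the operator $T_i:=\sum_{g\in I(1)n_iI(1)/I(1)}g$. For a representation of $G$ we have $U=T_0T_1$ on these invariants.

Let $\chi$ be a character of $I$. We recall some facts on the principal series of $\SL_2(\mathbb F_q)$ (see \cite{CL}). The representations $\ind_I^{K_i}\chi$ and $\ind_I^{K_i}\chi^{-1}$ have the same length, which is at least $2$. The intertwining operator between them defined by $T_i$ has irreducible image. For $\chi=1$ the length is $2$ and $T_i^2=-T_i$.

Let $J_i$ be the direct sum of the injective envelopes of the irreducible representations of $K_i$, each taken once. Its $\chi$-eigenspace under $I$ is
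\[
J_i^\chi=\Hom_{K_i}(\ind_I^{K_i}\chi,J_i).
\]
The dimension of this space is the length of $\ind_I^{K_i}\chi$, and $T_i\colon J_i^\chi\to J_i^{\chi^{-1}}$ has rank one. Conjugation by $\Pi$ interchanges $K_0$ and $K_1$ and inverts $\chi$. So $\dim J_0^\chi=\dim J_1^\chi\geq2$.

For each $\chi$, identify $J_1^\chi$ with $J_0^\chi$ in such a way that the line $\im T_1$ lies in the hyperplane $\Ker T_0$. This identification of the $I$-socles extends to an $I$-isomorphism $J_1\cong J_0$. The resulting representation $\Omega$ is full and $K$-injective, and $T_0T_1=0$. On the plane $\Omega^I$ we have $\Ker T_0=\im T_1$, and this line is complementary to $\Ker T_1$. Both $T_i$ act on $\Omega^G$ by $q=0$, so $\Omega^G=0$.
\end{proof}

From now on $\Omega$ denotes this representation. Write $\rho_i$ for the action of $K_i$ on it, and put $\Omega(m):=\Omega^{I(m)}$ and $\Omega_L:=L\otimes_k\Omega$. By injectivity, $\End_I(\Omega)$ is the inverse limit of the finite dimensional spaces $\End_I(\Omega(m))$ along surjective maps. Let $d_m$ be the dimension of $\End_I(\Omega(m))$. We choose $b_1,b_2,\ldots\in\End_I(\Omega)$ such that, for every $m$, the elements $b_1,\dots,b_{d_m}$ restrict to a basis of $\End_I(\Omega(m))$, and the $b_j$ with $j>d_m$ vanish on $\Omega(m)$. Then $\End_I(\Omega_L)=\prod_jL\,b_j$ for every $L$. Put
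\[
\mathcal X(L):=\Bigl\{1+\sum_{j>d_1}x_jb_j\ \Big|\ x_j\in L\Bigr\}.
\]
An element $a\in\mathcal X(L)$ is the identity on $\Omega(1)_L$. It is therefore injective, and so bijective on each $\Omega(m)_L$. Let $\Omega_a$ be the representation of $G$ on $\Omega_L$ in which $K_0$ acts by $\rho_0$ and $K_1$ acts by $a\rho_1a^{-1}$. It is full and $K$-injective. As $a$ is the identity on $\Omega(1)_L$, we still have $\Omega_a^G=0$ and $U=0$ on $\Omega_a^{I(1)}$.

\begin{lem}\label{infinite}
For any $a\in\mathcal X(L)$ and any finitely generated subrepresentation $0\neq\pi\subseteq\Omega_a$, the space $\Ext^1_G(\pi,\Omega_a)$ is infinite dimensional.
\end{lem}
\begin{proof}
By Proposition \ref{euler} it suffices to show that $U$ is locally nilpotent on $\Omega_a^{N_0}$. This is the usual contraction argument for ordinary parts \cite{E}. For $m'\geq m\geq1$, let $J_{m,m'}\subseteq K_0$ be the group of matrices with diagonal entries in $1+\varpi^mo$ and lower left entry in $\varpi^{m'}o$. Note that $J_{1,1}=I(1)$. By the Iwahori factorization, $U$ maps $J_{m,m'}$-invariants to $J_{m,\max(m,m'-2)}$-invariants.

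So a power of $U$ takes any given $N_0$-invariant vector into one of the finite dimensional $U$-stable spaces $V=\Omega_a^{J_{m,m}}$. Suppose that $V':=\bigcap_nU^nV$ is nonzero. The diagonal matrices in $I(1)$ form a pro-$p$ group which acts on $V'$ and commutes with $U$. Its invariants form a nonzero subspace $V''\subseteq\Omega_a^{J_{1,m}}$ on which $U$ is bijective. But then $V''=U^mV''\subseteq\Omega_a^{I(1)}$, where $U$ is zero. This is a contradiction.
\end{proof}

We next describe these extension classes explicitly. For $b\in\End_I(\Omega_L)$, gluing with $a+\varepsilon b$ over $L[\varepsilon]/(\varepsilon^2)$ gives an extension
\[
0\to\Omega_a\xrightarrow{\ \varepsilon\ }\Omega_{a+\varepsilon b}\to\Omega_a\to0 .
\]
We denote its class by $e(b)$. Now fix $0\neq v\in\Omega(1)_L$ and put $P_L:=\ind_{I(1)}^GL$. The $G$-map $P_L\to\Omega_{a+\varepsilon b}$ which sends the standard generator to $v$ has the form $f_a+\varepsilon f_{a,b}$. We put
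\[
\sigma:=\im f_a\subseteq\Omega_a,\qquad R:=\Ker f_a,\qquad\phi_b:=f_{a,b}|_R\in\Hom_G(R,\Omega_a),
\]
and we abbreviate $\phi_j:=\phi_{b_j}$.

\begin{lem}\label{phi}
\begin{itemize}
\item[(a)] For each $r\in P_L$ there is an $m$, depending only on the support of $r$, such that $f_a(r)$ and $f_{a,b}(r)$ depend only on the restrictions of $a$ and $b$ to $\Omega(m)_L$. They are polynomial in the coordinates $x_j$ of $a$, and $f_{a,b}(r)$ is linear in $b$. In particular $(\phi_j)_j$ maps $R$ into the direct sum $\bigoplus_j\Omega_a$, and $\phi_b=\sum y_j\phi_j$ for $b=\sum y_jb_j$.
\item[(b)] The connecting map $\Hom_G(R,\Omega_a)\to\Ext^1_G(\sigma,\Omega_a)$ sends $\phi_b$ to the restriction $e(b)|_\sigma$. If $\phi_b$ vanishes on a subrepresentation $R'\subseteq R$, then the pull-back of $e(b)$ to $P_L/R'$ is zero.
\item[(c)] Every class in $\Ext^1_G(\sigma,\Omega_a)$ is of the form $e(b)|_\sigma$.
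\end{itemize}
\end{lem}
\begin{proof}
(a) Write each of the finitely many group elements involved in $r$ as a word in $K_0$ and $K_1$. Each $\rho_i(g)$ maps any $\Omega(m)$ into some $\Omega(m')$, while $a^{\pm1}$ and $b$ preserve every $\Omega(m)_L$. The determinant of $a$ on $\Omega(m)_L$ is a polynomial over $k$ in the $x_j$ with no zero over $k$, so it is constant. Hence $a^{-1}$ is also polynomial in the $x_j$ on $\Omega(m)_L$.

(b) Both statements hold because $f_a+\varepsilon f_{a,b}$ is a $G$-equivariant lift of $f_a$.

(c) The extension $e(b)$ has the $K_0$-splitting $1$ and the $K_1$-splitting $1+\varepsilon ba^{-1}$. So, up to sign, $e(b)|_\sigma$ is the image of $ba^{-1}|_\sigma$ under the last map in \eqref{MV}. By injectivity, every element of $\Hom_I(\sigma,\Omega_a)$ is of the form $ba^{-1}|_\sigma$.
\end{proof}

\subsection{The generic point}

Fix $l\geq d_1$ and elements $x_j\in k$ for $d_1<j\leq l$. In this subsection we take
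\begin{equation}\label{genpt}
L:=k(t_j\mid j>l),\qquad a:=1+\sum_{d_1<j\leq l}x_jb_j+\sum_{j>l}t_jb_j ,
\end{equation}
where the $t_j$ are independent variables.

\begin{pro}\label{selfext}
Let $\pi\subseteq\Omega_a$ be an irreducible subrepresentation. Define $R$ and the $\phi_j$ using a nonzero $v\in\pi^{I(1)}$. Then there is a $j_0$ such that $\phi_j(R)\subseteq\pi$ for all $j\geq j_0$, and these $\phi_j$ span an infinite dimensional subspace of $\Hom_G(R,\pi)$. In particular $\Ext^1_G(\pi,\pi)$ is infinite dimensional.
\end{pro}
\begin{proof}
Let $\partial_j=\partial/\partial t_j$ act on $\Omega_L=L\otimes_k\Omega$ and on $P_L=L\otimes_kP_k$ through the coefficients. The vector $v$ involves only finitely many variables, so there is a $j_0>l$ with $\partial_jv=0$ for all $j\geq j_0$. The actions $\rho_0$ and $\rho_1$ are defined over $k$, and $\partial_ja=b_j$. So for $j\geq j_0$ the Leibniz rule gives
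\[
\partial_j\bigl(f_a(r)\bigr)=f_{a,b_j}(r)+f_a(\partial_jr)\qquad(r\in P_L).
\]
For $r\in R$ the left hand side vanishes, whence $\phi_j(r)=-f_a(\partial_jr)\in\pi$.

Suppose that the $\phi_j$ span a finite dimensional space. Then an element of this space is determined by its values on finitely many vectors of $R$. By Lemma \ref{phi}(a), almost all $\phi_j$ are zero and the $\phi_b$ form a finite dimensional space. By Lemma \ref{phi}(b) and (c), $\Ext^1_G(\pi,\Omega_a)$ is then finite dimensional. This contradicts Lemma \ref{infinite}.

Finally, the kernel of $\Hom_G(R,\pi)\to\Ext^1_G(\pi,\pi)$ is the image of the finite dimensional space $\Hom_G(P_L,\pi)$.
\end{proof}

\begin{cor}\label{nocover}
Let $E$ be an admissible representation of $G$ over $L$ with a nonzero map $E\to\Omega_a$. Then there is a $b$ such that the pull-back of $e(b)$ to $E$ is nonzero.
\end{cor}
\begin{proof}
By (A1) the image of $E$ contains an irreducible subrepresentation $\pi$. Replacing $E$ by a subrepresentation, we may assume that $E$ is finitely generated with image $\pi$. Let $A$ be the kernel of $E\to\pi$. The kernels of the two maps
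\[
\Ext^1_G(\pi,\pi)\to\Ext^1_G(E,\pi)\to\Ext^1_G(E,\Omega_a)
\]
are quotients of $\Hom_G(A,\pi)$ and $\Hom_G(E,\Omega_a/\pi)$, respectively. Both are finite dimensional by (A3). So the composite is nonzero by Proposition \ref{selfext}. It factors through $\Ext^1_G(\pi,\Omega_a)$, and we conclude by Lemma \ref{phi}(c).
\end{proof}

\subsection{Specialization to $\Fpbar$}

Proposition \ref{selfext} does not specialize directly, but Corollary \ref{nocover} has a consequence that can be checked on finitely many coordinates at a time. We give $k$ the discrete topology and $\mathcal X(k)=\prod_{j>d_1}k$ the product topology. This space is completely metrizable.

\begin{pro}\label{baire}
There is an $a\in\mathcal X(k)$ with the following property. For every nonzero $v\in\Omega(1)$, the image of $(\phi_j)_j\colon R\to\bigoplus_j\Omega_a$ is not admissible.
\end{pro}
\begin{proof}
Fix $v$ and $n\geq1$. Let $\mathcal O(v,n)$ be the set of those $a\in\mathcal X(k)$ for which there exist $r\in P_k$ and $n'>n$ such that
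\begin{equation}\label{witness}
f_a(r)=0,\qquad f_{a,b_j}(r)=0\quad(j\leq n),\qquad f_{a,b_{n'}}(r)\neq0 .
\end{equation}
This set is open by Lemma \ref{phi}(a). We show that it is dense.

A basic open set is given by prescribing the coordinates $x_j$ for $j\leq l$. Let $L$ and $a$ be the corresponding generic point \eqref{genpt}. Over $L$, put $R':=\bigcap_{j\leq n}\Ker\phi_j$. Then $P_L/R'$ is an extension of $\sigma$ by a subrepresentation of $\Omega_a^n$, so it is admissible. By Corollary \ref{nocover} and Lemma \ref{phi}(b), some $\phi_b$ does not vanish on $R'$. By Lemma \ref{phi}(a), the same is true of some $\phi_{n'}$.

So \eqref{witness} has a solution $r\in P_L$ at the generic point. Clearing denominators, we may assume that the coefficients of $r$ are polynomials in the $t_j$. Then \eqref{witness} consists of polynomial identities in finitely many $t_j$, together with the statement that one polynomial is nonzero. Since $k$ is infinite, we can specialize the $t_j$ to elements of $k$ so that \eqref{witness} remains true. This proves the density.

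There are only countably many pairs $(v,n)$. By Baire's theorem some $a$ lies in all the sets $\mathcal O(v,n)$. For this $a$ and any $v$, the image of $(\phi_j)_j$ meets $\bigoplus_{j>n}\Omega_a$ nontrivially for every $n$. These intersections form a descending chain of nonzero subrepresentations with zero intersection. By (A1) the image is not admissible.
\end{proof}

\section{Extensions over $G\times G$}\label{product}

\subsection{Classes of infinite rank}

In this subsection $L$ is arbitrary. Let $\pi=P_L/R$ be a nonzero admissible quotient of $P_L=\ind_{I(1)}^GL$, and let $v\in\pi$ be the image of the standard generator.

\begin{lem}\label{tensorcover}
Let $B\twoheadrightarrow\pi\boxtimes\pi$ be a surjection from a locally admissible representation of $G\times G$. Then there is an admissible representation $E$ of $G$, generated by a vector $\tilde v$, and a map $E\to\pi$ with $\tilde v\mapsto v$, such that $E\boxtimes E\to\pi\boxtimes\pi$ factors through $B$.
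\end{lem}
\begin{proof}
Lift $v\otimes v$ to $z\in B$. We may assume that $z$ generates $B$, so that $B$ is admissible. Let $E_1$ and $E_2$ be the subspaces generated by $z$ under $G\times1$ and $1\times G$. If $K\times K$ is a compact open subgroup fixing $z$, then $E_1\subseteq B^{1\times K}$ and $E_2\subseteq B^{K\times1}$. So both are admissible representations of $G$.

Let $E\subseteq E_1\oplus E_2$ be generated by $\tilde v:=(z,z)$, and let $\mathfrak a\subseteq L[G]$ be the annihilator of $\tilde v$. Then $z$ is killed by $\mathfrak a\otimes L[G]+L[G]\otimes\mathfrak a$. Hence $\tilde v\otimes\tilde v\mapsto z$ defines a map $E\boxtimes E\to B$. Moreover $\mathfrak av\otimes v=0$, so $\tilde v\mapsto v$ defines a map $E\to\pi$.
\end{proof}

Tensoring the presentation of $\pi$ with itself gives an exact sequence
\begin{equation}\label{koszul}
0\to R\boxtimes R\to(R\boxtimes P_L)\oplus(P_L\boxtimes R)\to P_L\boxtimes P_L\to\pi\boxtimes\pi\to0 .
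\end{equation}
By push-out, any $G\times G$-map $\Phi\colon R\boxtimes R\to\tau\boxtimes\tau$ defines a class
\[
[\Phi]\in\Ext^2_{G\times G}(\pi\boxtimes\pi,\tau\boxtimes\tau).
\]

\begin{lem}\label{obstruction}
Let $\tau$ be $K$-injective. Suppose that $[\Phi]$ lies in the image of $\Ext^2_{G\times G,\mathrm{ladm}}$. Then $\Phi$ vanishes on $\widetilde R\boxtimes\widetilde R$ for some subrepresentation $\widetilde R\subseteq R$ such that $R/\widetilde R$ is admissible.
\end{lem}
\begin{proof}
Represent $[\Phi]$ by an exact sequence $0\to\tau\boxtimes\tau\to A\to B\to\pi\boxtimes\pi\to0$ of locally admissible representations. The pull-back of $[\Phi]$ to $B$ is zero. Hence so is its pull-back to $E\boxtimes E$, with $E$ as in Lemma \ref{tensorcover}.

Choose an open subgroup $K\subseteq I(1)$ fixing $\tilde v$, and put $P':=\ind_K^GL$. We have surjections $P'\to P_L$ and $P'\to E$ which agree over $\pi$. Put $R':=\Ker(P'\to E)$. It maps to $R$, and we let $\Phi'$ be the composite of $R'\boxtimes R'\to R\boxtimes R$ with $\Phi$. The pull-back of $[\Phi]$ to $E\boxtimes E$ is the class $[\Phi']$ formed from the sequence \eqref{koszul} for $E=P'/R'$. So $[\Phi']=0$.

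The representation $\tau\boxtimes\tau$ is injective over $K\times K$, since it is a direct summand of a power of $C^\infty(K\times K,L)$. Therefore $\Ext^1_{G\times G}(P'\boxtimes P',\tau\boxtimes\tau)=0$. The vanishing of $[\Phi']$ thus means that $\Phi'$ is the sum of the restrictions of two $G\times G$-maps
\[
\Psi_1\colon R'\boxtimes P'\to\tau\boxtimes\tau,\qquad\Psi_2\colon P'\boxtimes R'\to\tau\boxtimes\tau .
\]
Let $P''\subseteq P'$ be the intersection of the kernels of all $G$-maps $P'\to\tau$. For $r\in R'$ and a linear form $\lambda$ on $\tau$, the map $x\mapsto(\lambda\otimes1)\Psi_1(r\otimes x)$ is such a $G$-map. So $\Psi_1$ kills $R'\boxtimes P''$, and in the same way $\Psi_2$ kills $P''\boxtimes R'$. Hence $\Phi'$ kills $R''\boxtimes R''$, where $R'':=R'\cap P''$.

By (A3), $P'/P''$ embeds in a finite power of $\tau$. So $P'/R''\subseteq E\oplus P'/P''$ is admissible. Let $\widetilde R$ be the image of $R''$ in $R$. Then $P_L/\widetilde R$ is a quotient of $P'/R''$, and $\widetilde R$ has the required properties.
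\end{proof}

\begin{pro}\label{criterion}
Let $\tau$ be $K$-injective and let $\tau_0\subseteq\tau$ be a subrepresentation. Suppose that there is a $G$-map $(\phi_j)_j\colon R\to\bigoplus_{j\geq1}\tau_0$ whose image is not admissible. Then the cokernel of
\[
\Ext^2_{G\times G,\mathrm{ladm}}(\pi\boxtimes\pi,\tau_0\boxtimes\tau_0)\to\Ext^2_{G\times G}(\pi\boxtimes\pi,\tau_0\boxtimes\tau_0)
\]
has uncountable dimension.
\end{pro}
\begin{proof}
Let $\overline R$ be the image. It does not embed in any finite power of $\tau_0$. So for each $n$ it meets $\bigoplus_{j>n}\tau_0$ in a nonzero subrepresentation, and this contains a nonzero $I(1)$-invariant vector. We can therefore choose nonzero vectors $r_1,r_2,\ldots\in\overline R^{I(1)}$ with pairwise disjoint supports. Choose $j_i$ in the support of $r_i$, and let $0\neq w_i\in\tau^{I(1)}$ be the $j_i$-th component of $r_i$.

For any sequence $u=(u_i)\in\prod_iL$ put
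\[
\Phi_u:=\sum_iu_i\,\phi_{j_i}\otimes\phi_{j_i}\colon R\boxtimes R\to\tau_0\boxtimes\tau_0 .
\]
The sum is finite on each vector. The map $\Phi_u$ factors through $\overline R\boxtimes\overline R$, and there
\begin{equation}\label{diagonal}
\Phi_u(r_i\otimes r_i)=u_i\,w_i\otimes w_i,\qquad\Phi_u(r_i\otimes r_{i'})=0\quad(i\neq i').
\end{equation}
The map $u\mapsto[\Phi_u]$ is linear, and $\prod_iL/\bigoplus_iL$ has uncountable dimension. So it suffices to show that $u$ has finite support whenever $[\Phi_u]$ comes from $\Ext^2_{G\times G,\mathrm{ladm}}$.

In that case the same holds for the push-out of $[\Phi_u]$ to $\tau\boxtimes\tau$. Let $\widetilde R$ be given by Lemma \ref{obstruction}, and let $S$ be the linear span of the $r_i$. The quotient of $\overline R$ by the image of $\widetilde R$ is admissible, and $S$ consists of $I(1)$-invariant vectors. So the image of $\widetilde R$ contains a subspace $S'\subseteq S$ of finite codimension, and $\Phi_u$ vanishes on $S'\otimes S'$.

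For each linear form $\lambda$ on $\tau^{I(1)}$, the bilinear form $(\lambda\otimes\lambda)\circ\Phi_u$ on $S$ therefore has finite rank. By \eqref{diagonal}, $u_i\lambda(w_i)^2=0$ for almost all $i$. Letting $\lambda$ run through a basis of the dual of the finite dimensional space $\tau^{I(1)}$, we find that $u_i=0$ for almost all $i$.
\end{proof}

\subsection{Failure of the comparison}

We now combine the criterion with the representations of section \ref{generic}.

\begin{thm}\label{main}
Let $F\neq\Qp$ be a finite extension of $\Qp$ and $G=\SL_2(F)$.
\begin{itemize}
\item[(a)] Over $\Fpbar$ there are an admissible representation $\tau$ of $G$ and an irreducible subrepresentation $\pi\subseteq\tau$ such that the cokernel of
\[
\Ext^2_{G\times G,\mathrm{ladm}}(\pi\boxtimes\pi,\tau\boxtimes\tau)\to\Ext^2_{G\times G}(\pi\boxtimes\pi,\tau\boxtimes\tau)
\]
has uncountable dimension.
\item[(b)] Over $\Fpbar(t_1,t_2,\dots)$ there is an irreducible admissible representation $\pi$ of $G$ for which the same holds with $\tau=\pi$.
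\end{itemize}
\end{thm}
\begin{proof}
(a) Take $a$ as in Proposition \ref{baire} and put $\tau:=\Omega_a$. By (A1), $\tau$ has an irreducible subrepresentation $\pi$. It is generated by any nonzero $v\in\pi^{I(1)}\subseteq\Omega(1)$. Apply Proposition \ref{criterion} with $\tau_0=\tau$.

(b) Take $a$ as in \eqref{genpt} with $l=d_1$, and let $\pi\subseteq\Omega_a$ be irreducible. By Proposition \ref{selfext} we have a map $(\phi_j)_{j\geq j_0}\colon R\to\bigoplus\pi$ whose image admits infinitely many linearly independent maps to $\pi$. By (A3) this image is not admissible. Apply Proposition \ref{criterion} to the subrepresentation $\pi$ of $\Omega_a$.
\end{proof}

\begin{rem}
In both cases $\pi$ is nontrivial and $U$ vanishes on $\pi^{I(1)}$, so $\pi$ is supersingular.
\end{rem}

\begin{cor}\label{gl2}
For $\mathcal G=\GL_2(F)\times\GL_2(F)$ there are admissible $\Fpbar$-representations for which the map \eqref{comp} is not surjective in degree $2$.
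\end{cor}
\begin{proof}
Choose a torsion-free open subgroup $Z$ of finite index in the centre of $\mathcal G$. Then $Z\times G\times G$ is an open normal subgroup of finite index in $\mathcal G$. Take a $2$-extension whose class $c$ is nonzero in the cokernel in Theorem \ref{main}(a). Let $Z$ act trivially on it and induce it to $\mathcal G$. We get a class $\tilde c$ between admissible representations of $\mathcal G$, and $c$ is a direct summand of the restriction of $\tilde c$ to $G\times G$.

An open subgroup of $Z$ acts trivially on any cyclic smooth representation of $\mathcal G$. Hence locally admissible representations of $\mathcal G$ remain locally admissible on $G\times G$. So a representative of $\tilde c$ with locally admissible terms would give such a representative of $c$.
\end{proof}

\begin{cor}\label{derived}
Let $\mathcal G$ be $\SL_2(F)\times\SL_2(F)$ or $\GL_2(F)\times\GL_2(F)$. There is a two-term complex of smooth $\Fpbar$-representations of $\mathcal G$ with admissible cohomology which is not isomorphic, in the derived category of smooth representations, to any complex of locally admissible representations.
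\end{cor}
\begin{proof}
Let $0\to\pi'\to C^0\to C^1\to\pi''\to0$, with $\pi'$ and $\pi''$ admissible, represent a class outside the image of \eqref{comp}. Suppose that $[C^0\to C^1]$ is isomorphic to a complex $C'$ of locally admissible representations. Truncating $C'$ to degrees $0$ and $1$ gives a representative of the same class with locally admissible terms, a contradiction.
\end{proof}

\begin{que}
Does the comparison \eqref{comp} for admissible representations also fail over finite coefficient fields? Does it fail for $\GL_n(F)$ with $n\geq3$?
\end{que}

\end{document}
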